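\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Poiss}{\mathrm{Poiss}}
\newcommand{\GW}{{\sf GW}}

\begin{document}

\title[The frog model on Galton-Watson trees: a short proof]{A short proof of the phase transition for the frog model on Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Poisson frog model, a random walker started at the root of a tree wakes the $\Poiss(\lambda)$ particles sleeping at each vertex it visits, and these go on to do the same. Michelen and Rosenberg proved that on Galton-Watson trees with offspring distribution $Z\geq 2$ and $\E[Z^{4+\epsilon}]<\infty$, the model passes from transience to recurrence at a deterministic $\lambda_c\in(0,\infty)$. We give a short, self-contained proof that needs only a finite mean and yields $\lambda_c\leq 36(\E[Z]+1)^2$. A separate refinement removes the moment assumption and gives a bound linear in $\E[Z]$.
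\end{abstract}

\maketitle

\section{Introduction}

In the frog model, one particle starts awake at the root of a graph while others lie asleep at the remaining vertices. The particles are called frogs. Awake frogs follow independent discrete time simple random walks, and a sleeping frog wakes when its vertex is first visited. We take the numbers of sleeping frogs to be i.i.d.\ $\Poiss(\lambda)$. The model is \emph{recurrent} if almost surely infinitely many frogs visit the root, and \emph{transient} if almost surely finitely many do.

With one frog per site, the model on $\mathbb{Z}^d$ is recurrent in every dimension \cite{TW}, whereas on the $d$-ary tree the answer depends on $d$ \cite{HJJ2}. For Poisson frogs on the $d$-ary tree, Hoffman, Johnson and Junge \cite{HJJ1} found a phase transition in $\lambda$, and Johnson and Junge \cite{JJ} showed that it occurs at a density of order $d$.

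Michelen and Rosenberg \cite[Theorem 1.1]{MR} extended the phase transition to Galton-Watson trees with $\P(Z\geq2)=1$ and $\E[Z^{4+\epsilon}]<\infty$. For $\epsilon\in(0,1)$ they obtained the bound
\begin{equation}\label{eq:MR}
\log\lambda_c=O\big(\epsilon^{-1}\log\E[Z^{4+\epsilon}]+\epsilon^{-2}\big).
\end{equation}
They treated non-amenable trees of bounded degree by a related method in \cite{MR2}. M\"uller and Wiegel \cite{MW} found a transient regime for certain offspring distributions that allow the values $0$ and $1$.

\subsection{Results}

Our aim is a simple proof of the theorem of Michelen and Rosenberg, in the following stronger form.

\begin{theorem}\label{th:main}
Let $\GW$ be the law of a Galton-Watson tree whose offspring distribution $Z$ satisfies $\P(Z\geq2)=1$ and $\mu:=\E[Z]<\infty$. There is a constant $\lambda_c$ with
$$\tfrac18\leq\lambda_c\leq36(\mu+1)^2$$
such that, on $\GW$-almost every tree, the frog model with i.i.d.\ $\Poiss(\lambda)$ frogs at the non-root vertices is transient for all $\lambda<\lambda_c$ and recurrent for all $\lambda>\lambda_c$.
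\end{theorem}

Since $36(\mu+1)^2\leq81\mu^2\leq81\,\E[Z^{4+\epsilon}]$, this includes \eqref{eq:MR}. The proof occupies Sections \ref{sec:01}--\ref{sec:recurrence} and uses only textbook facts about Markov chains and Poisson processes.

Section \ref{sec:01} proves a $0$-$1$ law. Like \cite{MR}, we use the stationarity of the augmented Galton-Watson tree, due to Lyons, Pemantle and Peres \cite{LPP}, together with a gluing lemma and a local modification. We do not need ergodicity or regeneration times, since Poincar\'e recurrence is enough. Section \ref{sec:transience} proves transience by the weight function argument of \cite{HJJ1,MR} and contains nothing new.

The main simplification is in the proof of recurrence, in Sections \ref{sec:tools} and \ref{sec:recurrence}. From \cite{HJJ1,HJJ2} we take the idea of erasing loops to obtain a self-similar process. From \cite{MR,MR2} we take the plan of showing that the probability $q$ of missing a child of an activated vertex is zero, using the frogs that return from the subtree of a sibling and estimating their number by reversibility. In \cite{MR} this plan is carried out by a bootstrap over growing scales, which relies on estimates for harmonic measure, changes of measure on trees, and the removal of trees with too many large degrees.

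Our new step, Lemma \ref{lem:key}, replaces all of this. We run an independent simple random walk through the sibling's subtree and split according to the first activated vertex at which it finds a missed child. The walk sees a fresh Galton-Watson tree below each new vertex, so the resulting bound is a geometric series and is \emph{linear} in $q$. This leads directly to $q\leq36(\mu+1)^2q/\lambda$.

Section \ref{sec:extensions} is not needed for Theorem \ref{th:main}. There we deduce from the same lemma that no moment assumption is necessary, a possibility raised in \cite[Section 7.3]{MR}.

\subsection{Notation}

\subsubsection*{Trees and walks}
All trees are rooted and locally finite, and each vertex $v$ has $d_v\geq2$ children. We write $|v|$ for the level of $v$ and $T(v)$ for the subtree formed by $v$ and its descendants. A fixed tree is denoted by $T$ and a Galton-Watson tree by $\bT$. Simple random walk on $T$ from $x$ has law $P_x$. Each of its steps goes away from the root with probability at least $2/3$. By comparison with biased walk on $\mathbb{Z}$ it is transient, and
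\begin{equation}\label{eq:escape}
e_v:=P_v\big(\text{the walk never leaves }T(v)\big)\geq\tfrac12 .
\end{equation}

\subsubsection*{Frogs}
The frogs \emph{born} at $x$ form a Poisson process of paths with intensity $\lambda P_x$, independently over all vertices $x$. In particular, frogs whose paths lie in disjoint sets of paths are independent. The frog model ignores the frogs born at the root and starts instead from an independent walk $X=(X_n)$. Adding frogs can only enlarge the set of frogs that wake, so on each tree the model is monotone in $\lambda$.

We write $\P_T,\E_T$ when the tree is fixed and $\P,\E$ when we also average over it. Let $r(\lambda)$ be the $\P$-probability that infinitely many frogs visit the root of $\bT$. As each walk is transient, this is also the probability that the root is visited infinitely often.

\section{A $0$-$1$ Law}\label{sec:01}

\begin{theorem}\label{th:01}
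For every $\lambda>0$ we have $r(\lambda)\in\{0,1\}$.
\end{theorem}

Join the roots $o_1,o_2$ of two independent Galton-Watson trees $\bT^1,\bT^2$ by an edge, and root the result at $o_1$. This is the augmented tree $\bT^*$. Place frogs at all of its vertices, and let $X$ be an independent walk from $o_1$. Call a vertex $x$ \emph{explosive} if waking the frogs born at $x$, with no help from $X$, leads to every vertex being visited. We will show that if $0<r(\lambda)<1$, then $X$ can make a last visit to the explosive vertices, which stationarity forbids.

\begin{lemma}\label{lem:stationary}
The sequence $\xi_n=\one\{X_n\text{ is explosive}\}$ is stationary.
\end{lemma}

\begin{proof}
Given the degree of $o_1$, the subtrees below its neighbors are i.i.d.\ with law $\GW$. Hence $(\bT^*,X_1)$, as a rooted tree up to isomorphism, has the law of $(\bT^*,o_2)$. By symmetry this is the law of $(\bT^*,o_1)$. By the Markov property, every $(\bT^*,X_n)$ has this law. Given the tree, the frogs are independent of $X$ and their law does not involve the root. So the conditional law of $(\xi_{n+k})_{k\geq0}$ given $\bT^*,X_0,\dots,X_n$ is a function of the isomorphism class of $(\bT^*,X_n)$, and it is the same function for all $n$.
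\end{proof}

Versions of the next lemma appear in \cite[Section 2.2]{MR} and \cite[Section 4]{MW}. We prove it with the stacks of Diaconis and Fulton and the least action argument familiar from activated random walk (see \cite{Rolla}).

\begin{lemma}\label{lem:glue}
If $r(\lambda)>0$, then $o_1$ is explosive with positive probability.
\end{lemma}

\begin{proof}
Let $\eta_x$ be the number of frogs born at $x$. Condition on $\eta_{o_1}=1$ and $\eta_{o_2}=0$, and wake the frog at $o_1$. We may generate the motion by giving each vertex a stack of i.i.d.\ uniform neighbors, with each departing frog jumping to the next unused entry. Deleting the entries that cross the edge $o_1o_2$ leaves stacks that drive two independent frog models, on $\bT^1$ and on $\bT^2$. With probability $r(\lambda)^2$ both visit their roots infinitely often. It suffices to show that $o_1$ is then almost surely explosive.

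Suppose $o_1$ is not explosive. Almost surely each stack lists each neighbor infinitely often, so the process on $\bT^*$ visits every vertex only finitely often. Say it makes $a$ jumps from $o_1$ to $o_2$ and $b$ jumps back. The integers $g_1=1+b-a$ and $g_2=a-b$ sum to $1$, so $g_i\geq1$ for some $i$. For $x\in\bT^i$, let $I(x)$ and $O(x)$ count the jumps into and out of $x$ along edges of $\bT^i$. Every awake frog at $x$ leaves it, so
\begin{equation}\label{eq:balance}
O(o_i)=I(o_i)+g_i\geq I(o_i)+1,\qquad O(x)=I(x)+\eta_x\one\{I(x)>0\}\quad(x\neq o_i).
\end{equation}
Suppose that by time $t$ the frog model on $\bT^i$ has made at most $O(x)$ jumps out of each $x$. Then it has used only entries that are also used on $\bT^*$, so it has made at most $I(x)$ jumps into each $x$. By \eqref{eq:balance}, it makes at most $O(x)$ jumps out of each $x$ by time $t+1$. By induction, it visits $o_i$ at most $O(o_i)<\infty$ times.
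\end{proof}

A walk from a non-root vertex $w$ is \emph{contained} if neither it nor any frog that it wakes, directly or indirectly, ever leaves $T(w)$. Call $w$ a \emph{trap} if, given the tree and the frogs, an independent walk from $w$ has positive probability of being contained.

\begin{lemma}\label{lem:trap}
If $r(\lambda)<1$, then $\bT^*$ almost surely has a trap.
\end{lemma}

\begin{proof}
Whether $w$ is a trap depends only on its subtree and on the frogs born there, each followed until it leaves that subtree. So in both $\bT$ and $\bT^*$, given the tree down to level $n\geq1$, the vertices at level $n$ are traps independently, with a common probability $s$ that does not depend on $n$. There are at least $2^n$ of them, so it suffices to show that $s>0$.

Run the frog model on $\bT$. If finitely many frogs visit the root, then there are integers $n,t$ and a child $w$ of the root with the following properties: $X_t=w$, the walk $X$ stays in $\bT(w)$ from time $t$ on, and no woken frog born at a level greater than $n$ visits the root. Fix $n,t,w$ for which this event has positive probability. Now delete the frogs born at levels at most $n$, and discard the first $t$ steps of $X$. This can only shrink the set of woken frogs, so on our event the remaining walk is contained. By the Markov property at time $t$, the vertex $w$ is a trap for the reduced configuration with positive probability. Given the tree, the reduced configuration has the law of the original one conditioned on an event of positive probability. Hence $s>0$.
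\end{proof}

\begin{proof}[Proof of Theorem \ref{th:01}]
Suppose $0<r(\lambda)<1$. By Lemmas \ref{lem:glue} and \ref{lem:trap}, with positive probability $o_1$ is explosive and there is a trap $w$. Given such a tree and frogs, $X$ has positive probability of going straight to $w$ and being contained from then on. In that case $\xi_0=1$ and $\xi_n=0$ for all $n\geq|w|$. But the events $\{\xi_n=1,\ \xi_k=0\text{ for all }k>n\}$ are disjoint and, by Lemma \ref{lem:stationary}, equally likely. They are therefore all null, a contradiction.
\end{proof}

\section{Transience}\label{sec:transience}

\begin{theorem}\label{th:transience}
If $\lambda<1/8$, then the frog model is transient on every tree in which all vertices have at least two children.
\end{theorem}

\begin{proof}
Give an awake frog at $x$ the weight $(2/3)^{|x|}$, and let $M_t$ be the total weight at time $t$. A step towards the root wakes no one and multiplies a frog's weight by $3/2$. A step away from the root multiplies it by $2/3$ and wakes at most $\lambda$ frogs in conditional expectation. The first kind of step has probability at most $1/3$, and $\frac23(1+\lambda)<\frac32$. Therefore
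$$\E_T[M_{t+1}]\leq\Big(\frac13\cdot\frac32+\frac23\cdot\frac23(1+\lambda)\Big)\E_T[M_t].$$
The factor is less than $1$ when $\lambda<1/8$. So $\sum_tM_t$, which bounds the number of visits to the root, has finite mean.
\end{proof}

\section{Basic tools for random walk}\label{sec:tools}

A walk \emph{settles} in $T(w)$ if it stays in $T(w)$ from some time on. A \emph{leader at $v$} is a simple random walk from $v$ conditioned never to leave $T(v)$.

\begin{lemma}\label{lem:leader}
Let $w\in T(v)\setminus\{v\}$.
\begin{enumerate}
\item[(a)] Start a walk in $T(v)\setminus T(w)$ and condition it never to leave $T(v)$. Given that it settles in $T(w)$, and given its path up to its last entrance into $T(w)$, the rest of it is a leader at $w$.
\item[(b)] If $w$ is a child of $v$, then a leader at $v$ settles in $T(w)$ with probability at most $2/d_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
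Let $\gamma$ be a finite path in $T(v)$ whose last step enters $T(w)$. A walk has $\gamma$ as its path up to settling in $T(w)$ exactly when it begins with $\gamma$ and then never leaves $T(w)$. So (a) follows from the Markov property. For (b), summing over $\gamma$ shows that the probability is $e_w$ times a factor common to all children of $v$. It thus equals $e_w/\sum_ue_u$, the sum being over these children, and \eqref{eq:escape} applies.
\end{proof}

For a non-root vertex $u$ and $x\in T(u)$, set $h_u(x)=P_x\big(\text{the walk leaves }T(u)\big)$.

\begin{lemma}\label{lem:green}
Let $Y$ be simple random walk on the graph $T(u)$, and let $x\in T(u)$.
\begin{enumerate}
\item[(a)] Started from $x$, the walk $Y$ visits a given child of $x$ with probability at most $3/d_x$.
\item[(b)] Started from $u$, it visits $x$ with probability at most $3(d_x+1)h_u(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
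Let $G$ be the Green function of $Y$. By \eqref{eq:escape}, from $x$ the walk steps to a child and never returns with probability at least $1/3$, and at least $1/2$ if $x=u$. So $G(x,x)\leq3$, which gives (a), and $G(u,u)\leq2$. By reversibility, the probability in (b) is at most
$$G(u,x)\leq\frac{d_x+1}{d_u}\,G(x,u)\leq\frac{2(d_x+1)}{d_u}\,P_x(\text{the walk hits }u).$$
Finally, $P_x(\text{the walk hits }u)\leq(d_u+1)h_u(x)$ and $2(d_u+1)\leq3d_u$.
\end{proof}

\section{Recurrence}\label{sec:recurrence}

\begin{theorem}\label{th:recurrence}
If $\lambda>36(\mu+1)^2$, then $r(\lambda)=1$.
\end{theorem}

\subsection{The activated set of a subtree}

Fix a non-root vertex $v$. A \emph{$v$-frog} is a frog that is born in $T(v)$ and never leaves it. The \emph{ray} of a $v$-frog, or of a leader at $v$, is the set of $w\in T(v)$ such that it settles in $T(w)$. By transience, this is an infinite path descending from $v$.

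\begin{defn}
Take a leader at $v$, independent of the frogs born in $T(v)$. The \emph{activated set} $A_v$ is the smallest set that contains the ray of the leader and the ray of every $v$-frog born in $A_v$. Its \emph{weight} is
$$W_v=\sum_{x\in A_v}h_v(x).$$
\end{defn}

Each vertex on the ray of a walk is an ancestor of a vertex that the walk visits. Hence, if an awake frog follows the leader's path in the frog model, then all of $A_v$ is visited. Also, $A_v$ is independent of the frogs born in $T(v)$ that leave $T(v)$. Given $A_v$, the number of these born in $A_v$ is therefore $\Poiss(\lambda W_v)$.

The law of $(A_v,W_v)$ depends on the tree only through $T(v)$. For $\theta>0$, define
$$Q(v)=\frac1{d_v}\sum_{y\text{ child of }v}\P_T(y\notin A_v),\qquad q=\E[Q(v)],\qquad\Phi(\theta)=\E\big[e^{-\theta W_v}\big],$$
where in the last two expressions $T(v)$ has law $\GW$.

\begin{lemma}\label{lem:restart}
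If $x\in T(u)$ and $y$ is a child of $x$, then $\P_T(x\in A_u,\ y\notin A_u)\leq\P_T(y\notin A_x)$.
\end{lemma}

\begin{proof}
We may assume $x\neq u$. Reveal the leader at $u$ and the $u$-frogs born outside $T(x)$, stopping those that settle in $T(x)$ at their last entrance. When $A_u$ is built up ray by ray, no frog born in $T(x)$ is used before $x$ has been reached. So what we have revealed determines whether $x\in A_u$. If so, it also lets us select a stopped walk that is either the leader or a $u$-frog born in $A_u$. By Lemma \ref{lem:leader}(a), the rest of this walk is conditionally a leader at $x$, independent of the frogs born in $T(x)$. Every $x$-frog is a $u$-frog, so the set $A_x$ built from this leader lies in $A_u$.
\end{proof}

\subsection{Two linear inequalities}

We first bound $\Phi$ in terms of $q$, and then $q$ in terms of $\Phi$.

\begin{lemma}\label{lem:key}
For $\theta>0$, let $\varphi(\theta)=\E\big[\exp\big(-\frac{\theta}{3(Z+1)}\big)\big]$. Then
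$$\Phi(\theta)\leq\frac{3q}{1-\varphi(\theta)}.$$
\end{lemma}

\begin{proof}
Let $T(u)$ have law $\GW$. Let $Y$ be simple random walk on the graph $T(u)$, started at $u$ and independent of $A_u$ given the tree. List the distinct vertices that $Y$ visits as $x_1=u,x_2,\dots$, in order of first visit, and put $Z_k=d_{x_k}$. Until it reaches $x_k$, the walk has examined only the offspring numbers of $x_1,\dots,x_{k-1}$, and none of these vertices lies in $T(x_k)$. Hence
\begin{equation}\label{eq:fresh}
T(x_k)\text{ has law }\GW\text{ and is independent of }Z_1,\dots,Z_{k-1}.
\end{equation}
In particular, the $Z_k$ are i.i.d.\ copies of $Z$. Set
$$S=\sum_{k\geq1}\frac{\one\{x_k\in A_u\}}{3(Z_k+1)}.$$
Lemma \ref{lem:green}(b) gives $\E[S\mid T(u),A_u]\leq W_u$. By Jensen's inequality, $\Phi(\theta)\leq\E[e^{-\theta S}]$.

Let $B_k$ be the event that $x_k\in A_u$ and $Y$ visits a child of $x_k$ that is not in $A_u$. We have $x_1\in A_u$, and each later $x_j$ is a child of an earlier one. So if none of $B_1,\dots,B_{k-1}$ occurs, then $x_1,\dots,x_k\in A_u$. If no $B_k$ occurs at all, then $S=\infty$ almost surely. Considering the first $B_k$ to occur, we obtain
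\begin{equation}\label{eq:first}
e^{-\theta S}\leq\sum_{k\geq1}\one_{B_k}\prod_{j<k}\exp\Big(-\frac{\theta}{3(Z_j+1)}\Big)\qquad\text{a.s.}
\end{equation}
Condition on the tree and on $Y$ up to its first visit to $x_k$. This determines the product in the $k$th term. By Lemmas \ref{lem:green}(a) and \ref{lem:restart}, the conditional probability of $B_k$ is at most
$$\sum_{y\text{ child of }x_k}\frac3{Z_k}\,\P_T(y\notin A_{x_k})=3Q(x_k).$$
Since $Q(x_k)$ is a function of $T(x_k)$, it follows from \eqref{eq:fresh} that the $k$th term of \eqref{eq:first} has mean at most $3q\,\varphi(\theta)^{k-1}$. Now sum over $k$.
\end{proof}

\begin{lemma}\label{lem:sibling}
With $\Theta=\frac{\lambda}{2(Z+1)}$, we have $q\leq2\,\E\big[e^{-\Theta}\Phi(\Theta)\big]$.
\end{lemma}

\begin{proof}
Fix the tree and a child $y$ of $v$, and put $\theta=\frac{\lambda}{2(d_v+1)}$. If the leader at $v$ settles in $T(y)$, then $y\in A_v$. Condition instead on its settling in $T(u)$ for another child $u$. By Lemma \ref{lem:leader}(a) it provides a leader at $u$, and the resulting set $A_u$ lies in $A_v$.

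Say that a frog born in $T(v)$ \emph{crosses to $y$} if, immediately after its first visit to $v$, it steps to $y$ and then never leaves $T(y)$. Such frogs are $v$-frogs but not $u$-frogs, so they are independent of $A_u$. Given $A_u$, the number of them born in $\{v\}\cup A_u$ is Poisson with mean
$$\frac{\lambda e_y}{d_v+1}\,(1+W_u)\geq\theta(1+W_u).$$
If there is at least one, then $y\in A_v$. Lemma \ref{lem:leader}(b) now gives
$$\P_T(y\notin A_v)\leq\frac2{d_v}\sum_{u\text{ child of }v}e^{-\theta}\,\E_T\big[e^{-\theta W_u}\big].$$
The same bound holds for the average $Q(v)$. Given $d_v$, each $T(u)$ has law $\GW$, so taking expectations completes the proof.
\end{proof}

\subsection{Proof of recurrence}

\begin{proof}[Proof of Theorem \ref{th:recurrence}]
Put $m=\mu+1$. By the bound $e^{-t}\leq1/(1+t)$ and Jensen's inequality,
$$1-\varphi(\theta)\geq\E\Big[\frac{\theta}{\theta+3(Z+1)}\Big]\geq\frac{\theta}{\theta+3m}.$$
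Lemma \ref{lem:key} then gives
$$e^{-\theta}\Phi(\theta)\leq\frac{3q(\theta+3m)}{\theta(1+\theta)}\leq\frac{9mq}{\theta}.$$
Inserting this in Lemma \ref{lem:sibling}, we find
$$q\leq18mq\,\E[1/\Theta]=\frac{36m^2}{\lambda}\,q.$$
Since $\lambda>36m^2$, we conclude that $q=0$.

It remains to see that $q=0$ implies $r(\lambda)=1$. By Lemma \ref{lem:key}, $\Phi$ vanishes. So on almost every tree, $W_u=\infty$ almost surely for each child $u$ of the root. The initial frog settles in $T(u)$ for one such $u$, and it provides a leader there by Lemma \ref{lem:leader}(a) with $v$ the root. All frogs born in $A_u$ then wake. The number of them that visit the root is $\Poiss(\lambda W_u)$, which is almost surely infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The function $r$ is nondecreasing, and it takes only the values $0$ and $1$ by Theorem \ref{th:01}. Let $\lambda_c=\inf\{\lambda:r(\lambda)=1\}$. Theorems \ref{th:transience} and \ref{th:recurrence} give the stated bounds. On almost every tree, the model is transient for all rational $\lambda<\lambda_c$ and recurrent for all rational $\lambda>\lambda_c$. Monotonicity on each tree extends this to all real $\lambda\neq\lambda_c$.
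\end{proof}

\section{Extensions and open questions}\label{sec:extensions}

\subsection{Removing the moment assumption}

The mean of $Z$ entered only in the computation showing that $q=0$. It was needed because Lemma \ref{lem:sibling} uses a single sibling of $y$, which is wasteful when $d_v$ is large. On regular trees, Johnson and Junge \cite{JJ} obtained the right order of $\lambda_c$ by using many siblings, and the same idea helps here.

\begin{theorem}\label{th:nomoment}
The phase transition in Theorem \ref{th:main} occurs, at some $\lambda_c\in[1/8,\infty)$, for every offspring distribution on $\{2,3,\dots\}$. If $\mu<\infty$, then $\lambda_c\leq270(\mu+1)$.
\end{theorem}

\begin{proof}
Put $\delta=\varphi(\lambda/12)=\E\big[\exp\big(-\frac{\lambda}{36(Z+1)}\big)\big]$. Then $\delta\to0$ as $\lambda\to\infty$, and $\delta\leq36(\mu+1)/(e\lambda)$ because $e^{-t}\leq1/(et)$. So it suffices to show that $\delta\leq1/20$ implies $q=0$. Write $\Phi_*=\Phi(\lambda/12)$. Since $W_u\geq h_u(u)\geq1/(d_u+1)$, we have $\Phi_*\leq\delta$.

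Fix the tree, and put $d=d_v$ and $\theta=\frac{\lambda}{2(d+1)}$, so that $d\theta\geq\lambda/3$. As in Lemma \ref{lem:sibling}, fix children $y\neq u$ of $v$ and condition the leader to settle in $T(u)$. For each child $b$, keep each frog that crosses to $b$ independently with probability $1/(2e_b)$, and ignore the others.

We explore the children of $v$ as follows. At the start we \emph{find} $u$, along with each child to which a frog born at $v$ crosses. We then process the found children one at a time. To process $a$, build $A_a$ from the leader provided by a walk that found $a$, and then find each new child to which a frog born in $A_a$ crosses. Every found child lies in $A_v$.

Because of the thinning, the unfound children are found independently, each with probability $1-e^{-\theta}$ at the start and $1-e^{-\theta W_a}$ when $a$ is processed. These probabilities do not depend on their own subtrees. Now average the law of the exploration over i.i.d.\ $\GW$ subtrees. The weights of the processed children are then the initial terms of an i.i.d.\ sequence $W^{(1)},W^{(2)},\dots$ with Laplace transform $\Phi$. Put $S_k=1+W^{(1)}+\dots+W^{(k)}$. As in Sellke's construction of epidemics \cite{Sellke}, we may give each child $b\neq u$ an independent standard exponential threshold $t_b$, so that $b$ has been found after $k$ children are processed exactly when $t_b\leq\theta S_k$.

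If the exploration stops after exactly $k\leq d/2$ children, then exactly $k-1$ thresholds are at most $\theta S_k$, and in particular $S_k<\infty$. Using $t^j/j!\leq4^je^{t/4}$, we bound the probability of this by
$$\E\Big[\frac{(d\theta S_k)^{k-1}}{(k-1)!}\,e^{-d\theta S_k/2};\ S_k<\infty\Big]\leq4^{k-1}\E\big[e^{-d\theta S_k/4}\big]\leq4^{k-1}e^{-\lambda/12}\Phi_*^k.$$
Since $\Phi_*\leq1/8$ and $e^{-\lambda/12}\leq\delta$, these bounds sum to at most $2\delta\Phi_*$.

If instead more than $d/2$ children are processed and $y$ is not found, then $t_y>\theta S_n$ for $n=\lceil d/2\rceil$. By Jensen's inequality, the latter event has probability
$$e^{-\theta}\Phi(\theta)^n\leq e^{-\theta}\Phi(n\theta)\leq e^{-\theta}\Phi_*.$$

On every tree, each $u$ is chosen by the leader with probability at most $2/d$. Summing over $u$, averaging over $y$ and $d$, and applying Lemma \ref{lem:key}, we obtain
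$$q\leq2\big(2\delta+\E[e^{-\Theta}]\big)\Phi_*\leq6\delta\Phi_*\leq\frac{18\delta}{1-\delta}\,q\leq\frac{18}{19}\,q.$$
Thus $q=0$.
\end{proof}

The linear bound has the best possible order in terms of $\mu$, since $\lambda_c$ grows linearly in $d$ on the $d$-ary tree \cite{HJJ1,JJ}.

\subsection{Further questions}

We have used $Z\geq2$ throughout, mainly for the uniform escape bound \eqref{eq:escape}. Our argument therefore does not settle the following question from \cite{MR}.

\begin{question}
Which supercritical offspring distributions with $\P(Z\leq1)>0$ have both a transient and a recurrent regime?
\end{question}

\end{document}
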